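\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sph}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\MA}{\mathrm M\underline A}
\newcommand{\HA}{\mathrm H\underline A}
\newcommand{\MZ}{\mathrm M\Z}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eff}{\mathrm{eff}}
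\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cwd}{\widehat c_\omega}
\newcommand{\cxwd}{\widehat c_{\chi\omega}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Chow ring for equivariant ordinary cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ezout's theorem is an identity in the Chow ring, but its equivariant versions have been stated in equivariant ordinary cohomology, for want of a corresponding Chow ring. We construct such a ring for every finite group $G$ acting on a smooth quasi-projective complex variety. It has Burnside ring coefficients, an extended grading, pushforwards, Euler classes, and a cycle class map. For abelian $G$ we show that it is represented by the zero slice of the equivariant motivic sphere, and that the cycle class map is an isomorphism for projective spaces and flag varieties exactly when $G$ is generated by two elements.
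\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

If hypersurfaces of degrees $d_1,\dots,d_n$ in a projective space meet properly, their intersection is rationally equivalent to $d_1\cdots d_n$ copies of a linear subspace. Nothing is lost by stating this in singular cohomology, because the cycle class map of a projective space is an isomorphism.

Equivariantly, only the cohomological half of this picture has been available. Costenoble, Hudson, and Tilson \cite{CHT,CHT2} computed the $C_2$-equivariant ordinary cohomology of $\PP(\C^{p+q\sigma})$, with Burnside ring coefficients and the extended grading of \cite{CW}, and proved a B\'ezout theorem there. Costenoble and Hudson \cite{CH} put that theorem in geometric form. They point out in their introduction that the appropriate equivariant Chow ring is unknown, as is its value on $\PP(\C^{p+q\sigma})$. Here we answer both questions, the first for all finite groups.

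Two existing theories come close. The Chow ring of Totaro and Edidin--Graham \cite{Tot,EG} corresponds to Borel cohomology. Its value on a point in degree $0$ is $\Z$, so it cannot tell a free $C_2$-orbit from two fixed points. The Bredon motivic cohomology of Heller, Voineagu, and {\O}stv{\ae}r \cite{HVO1,HVO2} is built from invariant finite correspondences. For $C_2$ they show that it realizes to Bredon cohomology with constant coefficients and has Thom classes for certain bundles. The formulas of \cite{CH} require the Burnside ring $A(G)$ as coefficients, and Thom isomorphisms for all bundles.

We refine the construction of \cite{HVO1}. A finite correspondence from $X$ to $Y$ assigns to each $x\in X$ a virtual finite set over $Y$. A \emph{Burnside correspondence} will assign to $x$ a virtual finite $G_x$-set over $Y$, in such a way that its $H$-fixed points vary algebraically on $X^H$ for each $H$. These correspondences define a motivic ring $G$-spectrum $\MA$, about which we prove four main results.
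\begin{enumerate}
\item For every finite group, $\MA$ defines a ring $\CH_G^*(X)$, graded on the equivariant ranks of virtual bundles, with pushforwards and Euler classes (Theorem~\ref{thm:chow}). If $X$ is projective with tangent bundle $\tau_X$, and $E$ is any equivariant bundle on $X$, then
\[
 \CH_G^{\tau_X+E-n}(X)\cong\bigoplus_{(H)}\CH_n(E^H/NH).
\]
\item The Betti realization of $\MA$ is the Eilenberg--Mac\,Lane spectrum of the Burnside Mackey functor (Theorem~\ref{thm:realization}). This gives a cycle class map to the cohomology used in \cite{CH}.
\item For abelian $G$, the spectrum $\MA$ is the zero slice of the motivic sphere. Hence it is the initial multiplicative theory that vanishes in negative weights (Theorem~\ref{thm:slice}).
\item For groups with abelian Sylow subgroups, the cycle class map is an isomorphism for all locally cellular varieties, in all gradings, if and only if each Sylow subgroup is generated by two elements (Theorem~\ref{thm:comparison}). These varieties include the projective spaces of all representations.
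\end{enumerate}
For $C_2$, the last result determines the Chow ring of $\PP(\C^{p+q\sigma})$ and lifts the B\'ezout theorem of \cite{CH} to it. The third result extends a theorem of Voevodsky \cite{V2} and shows that the definition is canonical. An identification of a zero slice of the $C_2$-sphere with the constant-coefficient theory, necessarily for a different filtration, is announced in \cite{HVO2}.

We rely on Hoyois's six operations \cite{Hoy}, the motivic tom Dieck splitting of Gepner and Heller \cite{GH}, and Bachmann's description of motivic $G$-spectra by finite \'etale transfers \cite{Bac}. The method of testing statements on varieties with locally constant isotropy also comes from \cite{GH,Bac}.

The results we quote are collected in an appendix. In \S\ref{sec:corr} we define Burnside correspondences and relate them to ordinary ones. In \S\ref{sec:chow} we prove the Thom isomorphism and define the Chow ring, and in \S\ref{sec:cycle} we construct the cycle class map. The zero slice is identified in \S\ref{sec:slice}. We finish in \S\ref{sec:comparison} with the comparison theorem and its special cases.

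\section{Burnside correspondences}\label{sec:corr}

Throughout, $G$ is a finite group. A variety is a reduced quasi-projective scheme over $\C$, and a point is a closed point. Representations and dimensions are complex, and bundles on $G$-varieties are equivariant algebraic vector bundles. We write $NH$ for the normalizer of $H$, put $WH=NH/H$, and let $(H)$ run over conjugacy classes of subgroups.

\subsection{Basics}
Let $U$ be a smooth variety and $J$ any variety. A finite correspondence in $\Cor(U,J)$ has a value in $\Z[J]$ at each point of $U$. Call a function $U\to\Z[J]$ \emph{algebraic} if it arises in this way. Composites and products of finite correspondences are computed pointwise. By the description in \S\ref{app:motives}, a morphism $J\to\Sym^dJ'$ carries algebraic functions to algebraic functions.

\begin{lemma}\label{lem:algebraic}
A finite correspondence is determined by its values. A function $f\colon U\to\Z[J]$ is algebraic if a nonzero multiple of it is, or if its pullback to a finite \'etale cover of $U$ is.
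\end{lemma}

\begin{proof}
We may assume $U$ connected. Consider a correspondence $\sum n_iZ_i$ with the $Z_i$ distinct and integral. Over a general point their fibers are nonempty, reduced, and disjoint, so the $n_i$ are the coefficients of the value there. This proves the first statement. It also shows that the $n_i$ are divisible by $d$ if all the values are, which gives the statement about multiples. If the pullback of $f$ to a cover is algebraic, composing with the transpose of the cover shows that a multiple of $f$ is algebraic.
\end{proof}

For a $G$-variety $Y$, let
\[
 J_G(Y)=\Bigl(\coprod_{H\leq G}Y^H\Bigr)\Big/G=\coprod_{(H)}Y^H/NH.
\]
A point $y\in Y^H$ is the same as a $G$-map $G/H\to Y$. So the Grothendieck group $A_G(Y)$ of finite $G$-sets over $Y$ is $\Z[J_G(Y)]$. Taking $H$-fixed points gives the \emph{mark} homomorphism $A_G(Y)\to\Z[Y^H]$, written $z\mapsto z^H$.

\begin{definition}
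Let $X$ and $Y$ be smooth $G$-varieties. A \emph{Burnside correspondence} from $X$ to $Y$ is a family of elements $z_x\in A_{G_x}(Y)$, $x\in X$, such that
\begin{enumerate}
\item $z_{gx}=gz_x$ for all $g$ and $x$, and
\item for each $H\leq G$, the function $z^H\colon X^H\to\Z[Y^H]$, $x\mapsto(z_x)^H$, is algebraic.
\end{enumerate}
We write $\Cor_G(X,Y)$ for the group of these families.
\end{definition}

The families satisfying (1) are the formal differences of spans of $G$-sets $X\leftarrow Z\to Y$ with finite fibers over $X$. Such spans can be composed and multiplied, and both operations commute with taking fixed points, so they preserve (2). We obtain an additive symmetric monoidal category $\Cor_G$, with symmetric monoidal functors $(-)^H\colon\Cor_G\to\Cor$. A span of $G$-varieties with $Z\to X$ finite \'etale satisfies (2), because $Z^H\to X^H$ is again finite \'etale.

\begin{lemma}\label{lem:trivial}
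If $G$ acts trivially on $U$, then $\Cor_G(U,Y)=\Cor(U,J_G(Y))$. The map
\[
 \Cor_G(U,Y)\to\bigoplus_{(H)}\Cor(U,Y^H)^{WH}
\]
given by the marks becomes an isomorphism on inverting $|G|$.
\end{lemma}

\begin{proof}
A family $z$ has components $c_H\colon U\to\Z[Y^H/NH]$. The mark $z^K$ is the sum of the images of the $c_H$ under the morphisms
\[
 Y^H/NH\to\Sym^{|(G/H)^K|}(Y^K),\qquad y\mapsto\sum_{gH\in(G/H)^K}gy.
\]
So the marks are algebraic if the $c_H$ are. These maps form a triangular matrix, an entry being zero unless $K$ is subconjugate to $H$. The diagonal entry is $y\mapsto\sum_{w\in WH}wy$. Following it by the projection to $Y^H/NH$ gives multiplication by $|WH|$, and so does the opposite composite on invariant elements.

If the marks are algebraic, descending induction on $H$ now shows that $|WH|c_H$ is algebraic, and hence that $c_H$ is, by Lemma~\ref{lem:algebraic}. The second statement follows because the diagonal entries become invertible.
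\end{proof}

\subsection{Uniform varieties}
Call a smooth $G$-variety $X$ \emph{uniform} if $G_x$ is constant on each connected component. Then $S=X/G$ is smooth, and $X\to S$ and $J_G(X)\to S$ are finite \'etale. For $U$ smooth over $S$, the variety $X_U=U\times_SX$ is uniform with quotient $U$. For a variety $J$ over $S$, let $\Cor_S(U,J)\subseteq\Cor(U,J)$ consist of the cycles supported on $U\times_SJ$.

\begin{lemma}\label{lem:uniform}
With this notation, $\Cor_G(X_U,Y)=\Cor_S(U,J_G(X\times Y))$.
\end{lemma}

\begin{proof}
Put $J=J_G(X\times Y)$. Let $X_0$ be a component of $X$, with isotropy group $K$ and setwise stabilizer $N$. The part of $J$ over $X_0/N$ is $(X_0\times J_K(Y))/(N/K)$. Since $N/K$ acts freely on $X_0$, we get
\begin{equation}\label{eqn:local}
 X_0\times_SJ=X_0\times J_K(Y).
\end{equation}
In particular, equivariant families $z$ on $X_U$ correspond to functions $c\colon U\to\Z[J]$ whose values are supported in the appropriate fibers over $S$.

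Let $X'$ be a component of $X_U$ over $X_0$. By Lemma~\ref{lem:trivial} for the group $K$, the marks of $z$ are algebraic on $X'$ if and only if the function $X'\to\Z[J_K(Y)]$ is. By \eqref{eqn:local}, this says that the pullback of $c$ to $X'$ is algebraic. Now apply Lemma~\ref{lem:algebraic} to the cover $X_U\to U$.
\end{proof}

\subsection{Equivariant motives}
Let $\DM_G^\eff$ be the derived $\infty$-category of additive presheaves on $\Cor_G$, localized to impose $\Aff^1$-invariance and excision for equivariant Nisnevich squares. It is symmetric monoidal and is compactly generated by the representable objects $M_G(Y)$. Let $\DM_G$ be obtained by inverting the reduced motive $T$ of $\PP^1$, with trivial action. The cyclic permutation of $T^{\otimes3}$ is the identity, as it is nonequivariantly, so $\DM_G$ is the category of $T$-spectra. We write $F\{n\}=F\otimes T^{\otimes n}$.

Trivial actions and fixed points induce symmetric monoidal left adjoints
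\[
 \iota\colon\DM\to\DM_G\qquad\text{and}\qquad\Phi^H\colon\DM_G\to\DM,
\]
with $\Phi^H\iota=\mathrm{id}$. Write $F\mapsto F^G$ for the right adjoint of $\iota$. Applying $\Phi^H$ to the counit gives a natural $WH$-invariant map $F^G\to\Phi^HF$.

Since finite \'etale spans are Burnside correspondences, Theorem~\ref{thm:bachmann} gives a symmetric monoidal left adjoint
\[
 \gamma\colon\SH^G\to\DM_G,\qquad\gamma(Y_+)=M_G(Y).
\]

\begin{definition}
The commutative algebra $\MA\in\SH^G$ is the image of the unit object under the right adjoint of $\gamma$. We write $\MA^{i,n}(X)$ for the cohomology it represents in degree $i$ and weight $n$.
\end{definition}

The following is the basic calculation of the paper. Part (1) is the algebraic form of the familiar splitting of Bredon homology with Burnside coefficients.

\begin{proposition}\label{prop:motives}\leavevmode
\begin{enumerate}
\item The functor $(-)^G$ preserves colimits and twists, and $M_G(Y)^G\simeq M(J_G(Y))$ naturally in $Y$.
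\item After inverting $|G|$, the map $F^G\to\bigoplus_{(H)}(\Phi^HF)^{WH}$ is an equivalence for all $F\in\DM_G$.
\item If $X$ is uniform and $U$ is smooth over $S=X/G$, then
\[
 \MA^{*,*}(X_U)\cong H^{*,*}(U\times_SJ_G(X))
\]
as modules over the motivic cohomology $H^{*,*}(U)$, naturally in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
For uniform $X$ and a complex of presheaves $F$ on $\Cor_G$, define a complex of presheaves on smooth $S$-varieties by $r_XF(U)=F(X_U)$. We claim that $r_X$ commutes with motivic localization. It preserves colimits and local objects, so it suffices to show that it sends the generating equivalences to motivic equivalences. Lemma~\ref{lem:uniform} gives its value on representables.

The projection $Y\times\Aff^1\to Y$ goes to $\Cor_S(-,J\times\Aff^1)\to\Cor_S(-,J)$, where $J=J_G(X\times Y)$. This is an $\Aff^1$-homotopy equivalence.

For excision, it suffices by \cite[\S2.3]{GH} to consider Nisnevich squares whose \'etale map preserves isotropy groups. Such maps induce \'etale maps on quotients, so $J_G(X\times-)$ turns the square into a Nisnevich square. Say the new square is given by an \'etale map $J'\to J$ that is an isomorphism over a closed subset $Z$. Over a henselian local base, an integral finite cycle is itself henselian local. So the integral cycles in $J'$ with closed point in $Z$ correspond bijectively to those in $J$ with closed point in $Z$. This says that
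\[
 \Cor_S(-,J')/\Cor_S(-,J'\smallsetminus Z)\to\Cor_S(-,J)/\Cor_S(-,J\smallsetminus Z)
\]
is an isomorphism on Nisnevich stalks, which proves the claim.

(1) Take $X=\pt$ and remember the transfers. By the claim and Lemma~\ref{lem:trivial}, the right adjoint $r$ of $\iota\colon\DM^\eff\to\DM_G^\eff$ preserves colimits and sends $M_G(Y)$ to $M(J_G(Y))$. Since $J_G(Y\times\PP^1)=J_G(Y)\times\PP^1$, the map $r(F)\{1\}\to r(F\{1\})$ is an equivalence on generators, hence always. As $r$ also commutes with $T$-loops, its levelwise extension to spectra commutes with forming suspension spectra. That extension is $(-)^G$.

(2) Both sides preserve colimits and twists. On $M_G(Y)$ the map is induced by the map of presheaves in Lemma~\ref{lem:trivial}.

(3) If $G$ acts trivially on $Y$, Lemma~\ref{lem:uniform} reads
\[
 \Cor_G(X_U,Y)=\Cor(U\times_SJ_G(X),Y),
\]
compatibly with products with correspondences out of $U$. Direct image along the finite map $J_G(X)\to S$ is exact on Nisnevich sheaves and commutes with the Suslin complex. So the claim gives
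\[
 \Hom_{\DM_G^\eff}(M_G(X_U),M_G(Y)[i])\cong\Hom_{\DM^\eff}(M(U\times_SJ_G(X)),M(Y)[i]).
\]
Replace $U$ by $U\times(\PP^1)^m$, take $Y=(\PP^1)^{m+n}$, pass to the summands given by $T$, and take the colimit over $m$.
\end{proof}

\section{The Chow ring}\label{sec:chow}

For a virtual bundle $\lambda$ on a smooth $G$-variety $X$, put
\[
 \CH_G^\lambda(X)=[\Th_X(-\lambda),\MA].
\]
To obtain the extended grading we must show that this group depends only on the representations on the fibers of $\lambda$. We deduce this from a calculation in weight zero.

\subsection{Weight zero}
We use the following induction, as in \cite{GH,Bac}. Let $K$ be a maximal isotropy group of $X$. Then $Z=G\cdot X^K$ is closed and uniform. If $\nu$ is its normal bundle, purity gives cofiber sequences
\begin{equation}\label{eqn:induction}
 (X\smallsetminus Z)_+\to X_+\to\Th_Z(\nu),\qquad(\nu\smallsetminus Z)_+\to Z_+\to\Th_Z(\nu).
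\end{equation}
The family of subgroups having a fixed point is strictly smaller for $X\smallsetminus Z$ and for $\nu\smallsetminus Z$ than for $X$. Induction on this family, together with Theorem~\ref{thm:bachmann}, gives the next lemma.

\begin{lemma}\label{lem:generation}
The category $\SH^G$ is generated, as a localizing subcategory, by the objects $X_+\wedge T^n$ with $X$ uniform and $n\in\Z$. Each $Y_+$ lies in the thick subcategory generated by the $X_+$ with $X$ uniform. If $Y^G=\emptyset$, only those with $X^G=\emptyset$ are needed.\qed
\end{lemma}

By Proposition~\ref{prop:motives}(3) we have $\MA^{0,0}(G/H)=A(H)$. So a class $c\in\MA^{0,0}(X)$ has a value $c(x)\in A(G_x)$ at each point.

\begin{proposition}\label{prop:weightzero}
For every smooth $G$-variety $X$, we have $\MA^{*,n}(X)=0$ for $n<0$, $\MA^{i,0}(X)=0$ for $i<0$, and $\MA^{0,0}(X)=\Cor_G(X,\pt)$. In particular, a class in $\MA^{0,0}(X)$ is determined by its values.
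\end{proposition}

\begin{proof}
For uniform $X$ this is Proposition~\ref{prop:motives}(3). The vanishing statements follow in general by induction using \eqref{eqn:induction}. In particular, $\MA^{0,0}(\Th_Z(\nu))\to\MA^{0,0}(Z)$ is injective.

Suppose that all values of $c$ vanish. By induction $c$ vanishes on $X\smallsetminus Z$, so it comes from a class on $\Th_Z(\nu)$. That class restricts on $Z$ to $c|_Z=0$, so it is zero, and $c=0$.

Finally, the values of any class $c$ form an equivariant family. Pulling back to the uniform variety $G/H\times X^H$ shows that $c(x)^H$ is locally constant on $X^H$, so the family is a Burnside correspondence. Conversely, each element of $\Cor_G(X,\pt)$ defines a class with the same values.
\end{proof}

\subsection{The extended grading}
The \emph{rank} of a virtual bundle $\lambda$ is the family of its fibers $\lambda_x$, each taken in the representation ring of $G_x$. Let $R(X)$ be the group of these ranks. An isomorphism of bundles $\theta\colon E\to F$ induces a map $T^E\to T^F$ over $X$, hence a class $[\theta]\in\CH_G^{F-E}(X)$.

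\begin{proposition}[Thom isomorphism]\label{prop:thom}
If $\theta$ is an automorphism, then $[\theta]=1$. If $E$ and $F$ have the same rank, there is a unique class $u_{E,F}\in\CH_G^{F-E}(X)$ that restricts to $[\theta]$ for every isomorphism $\theta$ defined over an invariant open set. These classes commute with pullback and satisfy
\[
 u_{E,E}=1,\qquad u_{E,F}\,u_{F,F'}=u_{E,F'},\qquad u_{E\oplus E',F\oplus F'}=u_{E,F}\,u_{E',F'}.
\]
\end{proposition}

\begin{proof}
Let $\theta$ be an automorphism of $E$, and let $x\in X$. The group $L=\mathrm{Aut}_{G_x}(E_x)$ is a product of general linear groups, hence connected. The universal automorphism therefore defines a class in $\MA^{0,0}(G/G_x\times L)=A(G_x)$ with the same value at all points of $L$. That value is $1$ at the identity and $[\theta](x)$ at $\theta_x$. So $[\theta]=1$ by Proposition~\ref{prop:weightzero}.

Now let $E$ and $F$ have the same rank. They are isomorphic over each orbit. Extend such an isomorphism to a homomorphism over an invariant affine neighborhood and average it. This shows that $X$ has a finite cover by invariant open sets over which there are isomorphisms $\theta_i$. By the first paragraph, the $[\theta_i]$ agree on overlaps.

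The assignment $U\mapsto\map(\Th_U(E-F),\MA)$ is a sheaf of spectra on the invariant open sets. By Proposition~\ref{prop:weightzero} it has no positive homotopy groups when $U$ lies in a member of the cover, and hence for any $U$. Its $\pi_0$ is therefore a sheaf, and the $[\theta_i]$ glue uniquely. The remaining statements can be checked locally, where they are clear.
\end{proof}

If $E-F$ and $E'-F'$ have the same rank, multiplication by $u_{E\oplus F',E'\oplus F}$ identifies the corresponding groups. These identifications are transitive and compatible with products. Permutations of summands act trivially, being automorphisms. So the following gives a strictly commutative graded ring.

\begin{definition}
For $\alpha\in R(X)$, let $\CH_G^\alpha(X)=\CH_G^\lambda(X)$ for any $\lambda$ of rank $\alpha$. The \emph{equivariant Chow ring} of $X$ is $\CH_G^*(X)=\bigoplus_{\alpha\in R(X)}\CH_G^\alpha(X)$.
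\end{definition}

Every $\alpha$ can be written as $E-V$, with $E$ a bundle and $V$ a representation. To see this, embed $X$ in some $\PP(W)$. Repeated use of the Koszul complex expresses any bundle $F$, in $K$-theory, in terms of bundles $F(n)\otimes W'$ with $n$ large and $W'$ a representation. These are quotients of representations, so their negatives have the required form.

We can now collect the properties of the Chow ring. Write $\alpha^H$ for the locally constant function on $X^H$ given by the dimension of the $H$-fixed part of $\alpha$.

\begin{theorem}\label{thm:chow}
Let $G$ be any finite group.
\begin{enumerate}
\item The ring $\CH_G^*(X)$ is contravariant and $\Aff^1$-invariant. A projective map $f\colon Y\to X$ of smooth $G$-varieties has a functorial pushforward
\[
 f_!\colon\CH_G^{\tau_Y-f^*\alpha}(Y)\to\CH_G^{\tau_X-\alpha}(X)
\]
satisfying the projection formula. Each bundle has an Euler class $e(E)\in\CH_G^E(X)$, and $e(E\oplus F)=e(E)e(F)$. If $i\colon Z\to X$ is the zero locus of a transverse equivariant section of $E$, then $e(E)=i_!(1)$.
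\item For $n\in\Z$, the group $\CH_G^n(X)$ is $\CH^n(X/G)$ if the action is free and is $A(G)\otimes\CH^n(X)$ if the action is trivial.
\item If $X$ is projective and $E$ is a bundle on $X$, then
\[
 \CH_G^{\tau_X+E-n}(X)\cong\bigoplus_{(H)}\CH_n(E^H/NH).
\]
\item If $X$ is projective, then for every $\alpha$ the map
\[
 \CH_G^\alpha(X)\to\bigoplus_{(H)}\CH^{\alpha^H}(X^H)^{WH}
\]
induced by the $\Phi^H$ becomes an isomorphism on inverting $|G|$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), use the Gysin maps of \S\ref{app:spectra}, and define $e(E)$ by the zero section $\one_X\to T^E$. Any section gives the same class, by scaling. A transverse section induces a map $X/(X\smallsetminus Z)\to E/(E\smallsetminus X)$, which purity identifies with the map given by its derivative $\nu\cong E|_Z$. Hence $e(E)=i_!(1)$. Part (2) is Proposition~\ref{prop:motives}(3).

If $X$ is projective, Atiyah duality gives
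\begin{equation}\label{eqn:B}
 \CH_G^\lambda(X)=\Hom_{\DM}(\Z,B(X,\lambda)),\qquad B(X,\lambda)=\bigl(\gamma\Th_X(\lambda-\tau_X)\bigr)^G.
\end{equation}
Now $\Th_X(E)\simeq\PP(E\oplus1)/\PP(E)$, and $J_G(E)$ is the complement of $J_G(\PP(E))$ in the projective variety $J_G(\PP(E\oplus1))$. So Proposition~\ref{prop:motives}(1) gives
\begin{equation}\label{eqn:BM}
 B(X,\tau_X+E-n)\simeq\bigoplus_{(H)}M^c(E^H/NH)\{-n\},
\end{equation}
which proves (3). The functor $\Phi^H\gamma$ sends $\Th_X(E)\wedge T^{-V}$ to the motive of $X^H$, twisted on each component by $(E-V)^H$. So (4) follows from Proposition~\ref{prop:motives}(2).
\end{proof}

For example, (3) says that $\CH_G^{\tau_X}(X)=\CH_0(J_G(X))$ is the group of virtual finite $G$-sets over $X$ modulo rational equivalence. In a general grading we do not give a presentation by cycles and relations, and we work with \eqref{eqn:B} instead.

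\section{The cycle class map}\label{sec:cycle}

Betti realization commutes with giving a spectrum the trivial action. By adjunction, there is a natural map
\[
 \beta\colon\Real(\cE^G)\to(\Real\cE)^G,\qquad\cE\in\SH^G.
\]

\begin{lemma}\label{lem:beta}
The map $\beta$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides preserve colimits. Since $\SH(\C)$ is generated by dualizable objects, both also commute with smashing with spectra having trivial action. We induct on $|G|$. For $K\neq G$, self-duality of orbits identifies $\beta$ on $G/K_+\wedge\cE$ with the corresponding map for $K$, so it is an equivalence.

Let $X$ be uniform, with all isotropy groups conjugate to some $K\neq G$. The map $G/K\times X^K\to X$ is a finite \'etale cover that preserves isotropy groups. Each term of its \v Cech nerve has the form $G/K\times Y$, so $\beta$ is an equivalence there. By the motivic and classical tom Dieck splittings, the source and target of $\beta$ on $Y_+$ are each naturally equivalent to
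\[
 \bigoplus_{(H)}\bigl(\Sigma^\infty Y(\C)^H_+\bigr)_{hWH}.
\]
This functor takes the augmented \v Cech nerve to a colimit diagram, because our cover is a surjective covering map on each fixed set. So $\beta$ is an equivalence on $X_+$. By Lemma~\ref{lem:generation}, it is an equivalence on $Y_+$ whenever $Y^G=\emptyset$, and it remains only to treat $\cE=\one$.

Let $\bar\rho$ be the reduced regular representation, and consider the cofiber sequence
\[
 \colim_n(n\bar\rho\smallsetminus0)_+\to\one\to T^{\infty\bar\rho}.
\]
We have dealt with the first term. On the last term, the two splittings show that the source and target of $\beta$ are both equivalent to the sphere spectrum $\Sph$. The unit map $\Sph\to(\Sigma^\infty S^{\infty\bar\rho})^G$ is an equivalence and factors through $\beta$. So $\beta$ is a split surjection $\Sph\to\Sph$, hence an equivalence.
\end{proof}

\begin{theorem}\label{thm:realization}
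For every finite group $G$, there is an equivalence of commutative ring $G$-spectra $\Real\MA\simeq\HA$.
\end{theorem}

\begin{proof}
For dualizable $\cE$, the projection formula identifies $(\cE\wedge\MA)^G$ with the motivic spectrum underlying $(\gamma\cE)^G$. So Lemma~\ref{lem:beta} and Proposition~\ref{prop:motives}(1) give
\[
 (\Real\MA)^K\simeq\Real M(J_G(G/K))\simeq A(K)\otimes\mathrm H\Z.
\]
Thus the homotopy of $\Real\MA$ is concentrated in degree $0$, and realization maps $[G/K_+,\MA]=A(K)$ isomorphically to $\pi_0^K\Real\MA$.

The generator $[K/L]$ of $A(K)$ is the image under $\gamma$ of the finite \'etale span $G/K\leftarrow G/L\to\pt$, so it lifts to $[G/K_+,\one]$. Hence the unit $\pi_0^K\Sph\to\pi_0^K\Real\MA$ is onto. Both groups are isomorphic to $A(K)$, so the unit is an isomorphism. It therefore exhibits $\Real\MA$ as the zeroth Postnikov section of the equivariant sphere, which is $\HA$.
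\end{proof}

Write $H_G^\alpha(X)$ for the ordinary cohomology of $X(\C)$, with Burnside coefficients, in the grading underlying $\alpha\in R(X)$. Thus our integer grading $n$ is the real grading $2n$.

\begin{corollary}\label{cor:cycle}
Realization defines a natural ring map
\[
 \cl\colon\CH_G^*(X)\to\bigoplus_{\alpha\in R(X)}H_G^\alpha(X)
\]
that preserves Euler classes and pushforwards. If $X$ is projective, then in the grading of $\lambda$ it is isomorphic to the nonequivariant realization map
\[
 \Hom(\Z,B(X,\lambda))\to\pi_0\Real B(X,\lambda).
\]
\end{corollary}

\begin{proof}
Realization maps $\CH_G^\lambda(X)$ to $[\Th_{X(\C)}(-\lambda),\HA]$, which the topological Thom isomorphism identifies with $H_G^\alpha(X)$. The class $u_{E,F}$ goes to an element of $H_G^0(X)$ that is $1$ on each orbit, hence is $1$. So $\cl$ is well defined. It preserves products, pullbacks, and Euler classes by construction. The last statement follows from \eqref{eqn:B} and Lemma~\ref{lem:beta}.

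A projective map is a closed embedding followed by a projection $\pi\colon X\times P\to X$ with $P=\PP(W)$. For the embedding, the purity collapse realizes to the Pontryagin--Thom collapse. For the projection, $\pi_!$ realizes to the slant product with the homology class defined by $\one\to\Th_P(-\tau_P)$. By Poincar\'e duality this class is $w\cap[P]$ for some $w\in H_G^0(P)$, so $\cl(\pi_!c)=\pi_!(w\cl(c))$. Take $X=G/G_x$, and let $s$ be the section of $\pi$ through $x\in P$. Since $\pi_!s_!$ is the identity in both theories, taking $c=s_!(1)$ gives $w(x)=1$. This holds for all $x$, so $w=1$.
\end{proof}

\section{The zero slice of the sphere}\label{sec:slice}

We next characterize $\MA$ without reference to correspondences. Call a motivic $G$-spectrum \emph{$n$-effective} if it lies in the localizing subcategory generated by the $Y_+\wedge T^n$, for all smooth $G$-varieties $Y$. Effective means $0$-effective. Let $f_n$ denote the $n$-effective cover. For effective $\cE$, let $s_0\cE$ be the cofiber of $f_1\cE\to\cE$.

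In the next two lemmas $G$ is abelian. Embed it in a torus $D$ and put $S=D/G$. For $H\leq G$, the variety $D/H$ is uniform with quotient $S$. Let
\[
 R_H\colon\SH^G\to\SH(S)
\]
be right adjoint to the functor that sends $U_+\wedge T^n$ to $(U\times_SD/H)_+\wedge T^n$.

\begin{lemma}\label{lem:conservative}
If $R_H\cE=0$ for all $H$, then $\cE=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generation}, it suffices to show that $\cE^{*,*}(Y)=0$ when $Y$ has constant isotropy group $H$. Put $U=(Y\times D/H)/G$. This is smooth over $S$, and $Y\times D/H=U\times_SD/H$, so $\cE^{*,*}(Y\times D/H)=0$. Also, $U\to Y/G$ is a torsor under the torus $D/H$, so it has sections Zariski locally. A section gives a $G$-map $Y\to D/H$, making $Y$ a retract of $Y\times D/H$. The result follows by Mayer--Vietoris.
\end{proof}

\begin{lemma}\label{lem:RH}
The functor $R_H$ preserves $n$-effective objects, and the fiber of $R_H\one\to R_H\MA$ is $1$-effective.
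\end{lemma}

\begin{proof}
Let $G\times H$ act on $D$ by multiplication. Descent along the torsors $D\to D/H$ and $D\to S$ gives
\[
 \SH^G(D/H)\simeq\SH^{G\times H}(D)\simeq\SH^H(S),
\]
where $H$ acts trivially on $S$. Here $U\times_SD/H$ corresponds to $U$ with trivial action. So $R_H$ is pullback to $D/H$ followed by $H$-fixed points over $S$. It preserves colimits and twists, and $R_H(Y_+)$ is effective by Theorem~\ref{thm:GH}. This proves the first statement.

The same theorem gives $R_H\one\simeq\bigoplus_{K\leq H}\mathbf B(H/K)_+$, where $\mathbf B$ denotes the geometric classifying space. Each $\mathbf B(H/K)$ is a product of spaces $\mathbf B\mu_m$, and $\mathbf B\mu_m$ is the complement of the zero section of $O(-m)$ over $\PP^\infty$. By purity, $\mathbf B(H/K)_+\to\one_S$ has $1$-effective fiber. Voevodsky's theorem now gives $s_0R_H\one\simeq\MZ_S^{\oplus r}$, where $r$ is the number of subgroups of $H$.

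On the other hand, $J_G(D/H)$ consists of $r$ copies of $S$. By Proposition~\ref{prop:motives}(3), the classes in $\MA^{0,0}(D/H)$ with constant values $[H/K]$ define an equivalence $\MZ_S^{\oplus r}\simeq R_H\MA$. These classes lift to $R_H\one$, since they come from the finite \'etale covers $D/K\to D/H$. Because $[\MZ_S,\MZ_S]=\Z$, the induced map $s_0R_H\one\to R_H\MA$ is a square integer matrix. We have just seen that this matrix is surjective, so it is invertible.
\end{proof}

\begin{theorem}\label{thm:slice}
If $G$ is abelian, the unit induces an equivalence $s_0\one\simeq\MA$. Consequently, $\MA$ is initial among commutative algebras $\cE\in\SH^G$ such that $\cE^{*,n}(Y)=0$ for all $n<0$ and all smooth $G$-varieties $Y$.
\end{theorem}

\begin{proof}
We have $f_1\MA=0$ by Proposition~\ref{prop:weightzero}. So we need to show that the fiber $\cF$ of the unit is $1$-effective. Let $\cF'$ be the cofiber of $f_1\cF\to\cF$. By Lemma~\ref{lem:RH}, each $R_H\cF'$ is $1$-effective. It also receives no nonzero maps from $1$-effective objects, because the left adjoint of $R_H$ preserves them. So it vanishes, and $\cF'=0$ by Lemma~\ref{lem:conservative}.

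The $1$-effective objects form a tensor ideal in the symmetric monoidal category of effective objects, so $s_0$ is a monoidal localization of that category. The hypothesis on $\cE$ says that $f_0\cE$ is local. Hence the spaces of algebra maps $s_0\one\to\cE$, $s_0\one\to f_0\cE$, and $\one\to f_0\cE$ are equivalent, and the last is contractible.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

We now ask when $\cl$ is an isomorphism. By Corollary~\ref{cor:cycle} this is a question about the nonequivariant motives $B(X,\lambda)$, and we begin with a criterion for motives.

For $M\in\DM$, let $\delta(M)$ be the cofiber of the realization map $\map(\Z,M)\to\Real M$. For a prime $\ell$, call $M$ \emph{$\ell$-good} if
\[
 \pi_j\,\delta(M\{n\}/\ell)=0\qquad\text{for all $j\geq1$ and $n\in\Z$}.
\]
This property depends only on $M/\ell$. It is preserved by extensions, summands, twists, and the shift $[-1]$.

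\begin{lemma}\label{lem:good}
The motive $\Z\{a\}[b]$ is $\ell$-good if $b\leq2$. If $M$ is $\ell$-good for all $\ell$, and $M\otimes\Q$ is a summand of a sum of motives $\Q\{a\}$, then $\Hom(\Z,M)\to\pi_0\Real M$ is bijective.
\end{lemma}

\begin{proof}
By \S\ref{app:realization}, $\delta(\Z\{a\}[b]/\ell)$ vanishes if $a\geq0$. If $a<0$ it is concentrated in degree $2a+b\leq0$. This proves the first statement.

Next, $\delta(\Q\{a\})$ vanishes if $a=0$ and is concentrated in degree $2a$ if $a<0$. If $a>0$ it is concentrated in degrees at least $2$, because $H^{i,a}(\C)=0$ for $i>a$. So $\pi_0\delta(M)$ and $\pi_1\delta(M)$ are torsion groups. The elements of $\pi_j\delta(M)$ killed by $\ell$ form a quotient of $\pi_{j+1}\delta(M/\ell)$, so both groups vanish.
\end{proof}

The number of generators of a group enters through the following lemma.

\begin{lemma}\label{lem:toric}
Let $P$ be an abelian $\ell$-group generated by $r$ elements, and let $V$ be a representation of $P$. Then $M^c(V/P)$ is an iterated extension of motives $\Z\{a\}[b]$ with $b\leq r$.
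\end{lemma}

\begin{proof}
We induct on $\dim V$, and may assume that $P$ is nontrivial and acts faithfully. Write $V=V'\oplus\chi$, where the character $\chi$ is nontrivial on some element of order $\ell$. Then $K=\ker\chi$ is generated by $r-1$ elements. The closed subset $V'/P$ of $V/P$ is covered by the inductive hypothesis. Its complement is the quotient of $V'/K\times\Gm$ by $P/K\cong\chi(P)\subset\Gm$.

Diagonalize $V'$, and let $D$ be the quotient of its diagonal torus by the image of $K$. Then $\chi(P)$ acts on $V'/K$ through a homomorphism to the torus $D$, and this extends to a homomorphism $s\colon\Gm\to D$. The change of coordinates $(v,t)\mapsto(s(t)^{-1}v,t)$ makes the action trivial on the first factor. So the complement is isomorphic to $V'/K\times\Gm$. Since $M^c(\Gm)$ is an extension of $\Z[1]$ by $\Z\{1\}$, the inductive hypothesis for $V'/K$ finishes the proof.
\end{proof}

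The next lemma reduces arbitrary gradings to those of \eqref{eqn:BM}. What matters is that no positive suspensions occur.

\begin{lemma}\label{lem:stiefel}
For any representation $V$ of any finite group, $T^{-V}$ is an iterated extension of objects $\Sigma^{-i}T^{mV-n}$ with $i,m\geq0$.
\end{lemma}

\begin{proof}
Let $Y_j\subseteq V^j$ be the variety of linearly independent $j$-tuples. The complement of $Y_{j+1}$ in $Y_j\times V$ is the subbundle spanned by the $j$ vectors, which is equivariantly trivial. So purity gives cofiber sequences
\[
 (Y_{j+1})_+\to(Y_j)_+\to(Y_j)_+\wedge T^{V-j}.
\]
Starting from $Y_0=\pt$, these show that each $(Y_j)_+$ is an iterated extension of the required kind. Smashing them with $T^{-V}$ shows that $T^{-V}$ is an iterated extension of the objects $(Y_j)_+\wedge T^{-j}$, since $Y_j$ is empty for $j>\dim V$.
\end{proof}

\begin{definition}
A $P$-variety is \emph{$P$-cellular} if it has a finite filtration by closed invariant subsets with successive differences of the form $P\times_LW$, where $W$ is a representation of a subgroup $L\leq P$. A smooth projective $G$-variety $X$ is \emph{locally cellular} if $X^H$ is $P$-cellular for every $H\leq G$ and every $P\leq NH$ of prime power order, including the trivial group.
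\end{definition}

If $G$ has abelian Sylow subgroups, then every $\PP(V)$ is locally cellular. Indeed, $\PP(V)^H$ is the disjoint union of the projective spaces of the simultaneous eigenspaces of $H$. The group $P$ permutes these. The stabilizer of each is abelian, so it preserves a complete flag, and the flag gives the cells.

\begin{theorem}[Comparison]\label{thm:comparison}
Let $G$ be a finite group with abelian Sylow subgroups. The following are equivalent.
\begin{enumerate}
\item Every Sylow subgroup of $G$ is generated by two elements.
\item For every locally cellular $X$ and every $\alpha\in R(X)$, the cycle class map $\CH_G^\alpha(X)\to H_G^\alpha(X)$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Represent $\alpha$ by $\lambda=\tau_X+E-V$ and put $B=B(X,\lambda)$. By Corollary~\ref{cor:cycle}, it suffices to verify the hypotheses of Lemma~\ref{lem:good} for $B$. Each $X^H$ is projective and paved by affine spaces, so its motive is a sum of motives $\Z\{a\}$. The condition on $B\otimes\Q$ follows from Proposition~\ref{prop:motives}(2).

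Fix a prime $\ell$. By Lemma~\ref{lem:stiefel} and \eqref{eqn:BM}, $B$ is an iterated extension of twists and nonpositive shifts of the motives $M^c(F^H/NH)$, where $F=E\oplus mV$. We show that these are $\ell$-good.

Let $P$ be a Sylow $\ell$-subgroup of $NH$. All of its subgroups are abelian and generated by two elements. An equivariant vector bundle over a representation of a finite abelian group is trivial \cite{MMP}. So $F^H$, being a bundle over $X^H$, is $P$-cellular. Thus $F^H/P$ is filtered with differences $W/L$, $L\leq P$, and $M^c(F^H/P)$ is $\ell$-good by Lemmas~\ref{lem:toric} and~\ref{lem:good}.

For any $NH$-variety $Y$, the formula $y\mapsto\sum_{Pg\in P\backslash NH}gy$ defines a natural map $\Cor(-,Y/NH)\to\Cor(-,Y/P)$. Its composite with the projection is multiplication by $[NH:P]$, which is prime to $\ell$. Applying this to $\PP(F)^H\subset\PP(F\oplus1)^H$ shows that $M^c(F^H/NH)/\ell$ is a summand of $M^c(F^H/P)/\ell$. This proves (2).

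If (1) fails, some Sylow subgroup $P$ maps onto $Q=(\Z/\ell)^3$. Let $V$ be the sum of three copies of each of the three coordinate characters of $Q$. Take
\[
 X=G/P,\qquad E=G\times_PV,\qquad\alpha=E-7.
\]
By \eqref{eqn:BM} and Corollary~\ref{cor:cycle}, the cycle class map has as a direct summand a map
\[
 \CH_7(V/Q)\to H^{\mathrm{BM}}_{14}(V/Q;\Z).
\]
The group $Q$ acts freely on the $4$-connected open set $(\Aff^3\smallsetminus0)^3$ of $V$, whose complement has codimension $3$. So the two groups are $\CH^2(BQ)$ and $H^4(BQ;\Z)$. The first has order $\ell^6$, because $\CH^*(BQ)=\Z[x,y,z]/(\ell x,\ell y,\ell z)$ \cite{Tot}. The second has order $\ell^7$ by the K\"unneth theorem. So $\cl$ is not onto.
\end{proof}

Condition (1) holds, for example, for cyclic groups, $S_3$, $A_4$, and $A_5$. We leave open the classification for groups with a nonabelian Sylow subgroup.

\subsection{Special case: abelian groups}

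\begin{corollary}
Let $G$ be abelian. Let $X$ be a nonempty smooth projective variety on which $G$ acts through a torus having finitely many fixed points. For instance, $X$ may be a projective space, Grassmannian, or flag variety of a representation of $G$. Then the cycle class map of $X$ is an isomorphism in all gradings if and only if $G$ is generated by two elements.
\end{corollary}

\begin{proof}
The Bia{\l}ynicki-Birula decomposition \cite{BB} filters $X$ by representations of the torus, so $X$ is locally cellular. This gives one direction. If $G$ is not generated by two elements, it maps onto some $(\Z/\ell)^3$. The last argument of the preceding proof, with $G$ in place of $P$, shows that $\cl$ is not onto for a point. Since $X$ has a fixed point, the cycle class map of a point is a retract of that of $X$.
\end{proof}

\subsection{Special case: \texorpdfstring{$C_2$}{C2}-projective spaces}
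Let $G=C_2$, write $\sigma$ for the complex sign representation, and let $X=\PP(\C^{p+q\sigma})$ with $p,q\geq1$. The group $R(X)$ is free on $1$, $\sigma$, and the rank $\omega$ of the tautological bundle. By Theorem~\ref{thm:comparison}, $\CH^*_{C_2}(\pt)$ is the part of the cohomology of a point in which both real indices are even. It contains the elements called $\kappa=2-[C_2]$, $e^2$, $\xi$, and $e^{-2k}\kappa$ in \cite{CH}.

\begin{corollary}[B\'ezout's theorem in the Chow ring]
The ring $\CH^*_{C_2}(X)$ is free over $\CH^*_{C_2}(\pt)$, with $p+q$ basis elements in each coset $m\omega+R(\pt)$. It is generated as an algebra by the Euler classes $\cwd=e(O(1))$ and $\cxwd=e(O(1)\otimes\sigma)$, by classes $\zeta_0$ and $\zeta_1$ in gradings $\sigma-\omega$ and $\omega-1$, and by the divided classes $\zeta_0^{-k}\cwd^{\,p}$ and $\zeta_1^{-k}\cxwd^{\,q}$. These satisfy
\[
 \zeta_0\zeta_1=\xi,\qquad\zeta_1\cxwd=(1-\kappa)\zeta_0\cwd+e^2,\qquad\cwd^{\,p}\cxwd^{\,q}=0.
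\]
Each Schubert class of \cite{CH} has a unique lift to $\CH^*_{C_2}(X)$, and the formulas of \cite[Theorem~5.1]{CH} for the Euler class of a sum of line bundles hold for these lifts.
\end{corollary}

\begin{proof}
The corresponding description of the cohomology of $X$ is \cite[Theorem~A and Proposition~4.7]{CHT}. The generators and basis elements given there lie in gradings from $R(X)$, as do the Schubert classes. Now apply Theorem~\ref{thm:comparison} and Corollary~\ref{cor:cycle}.
\end{proof}

The binate Schubert classes of \cite[\S3.3]{CH} involve $e^{-2k}\kappa$, which is represented there by a real sphere. It is remarked in \cite[\S4.3]{CH} that this sphere has no algebro-geometric source. In the Chow ring the class has a simple one. For $k\geq1$, the family on the affine space $\C^{k\sigma}$ with value $\kappa$ at the origin and $0$ elsewhere has constant marks $0$ and $2$, so it is a Burnside correspondence to a point. It vanishes away from the origin, so by Proposition~\ref{prop:weightzero} it defines a class in $\CH_{C_2}^{-k\sigma}(\pt)$. The product of this class with $e^{2k}$ is its value $\kappa$ at the origin, and this property characterizes $e^{-2k}\kappa$.

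\appendix
\section{Motivic and ordinary cohomology}

\subsection{Motives}\label{app:motives}
We use Voevodsky's motives over $\C$ \cite{V1,MVW}. For $U$ smooth and $J$ any variety, $\Cor(U,J)$ is free on the integral subschemes of $U\times J$ that are finite and surjective over a component of $U$. Its effective elements are the morphisms $U\to\coprod_d\Sym^dJ$ \cite[Theorem~6.8]{SV}. Motivic localization of complexes of presheaves with transfers is computed by the Suslin complex and Nisnevich sheafification, and it commutes with forgetting transfers. This gives $\DM^\eff$, and inverting $\Z\{1\}=\Z(1)[2]$ gives $\DM$.

Every variety has motives $M(J)$ and $M^c(J)$, the first represented by $\Cor(-,J)$. Both satisfy the K\"unneth formula, and they agree if $J$ is projective. For $Z\subseteq J$ closed there is a cofiber sequence $M^c(Z)\to M^c(J)\to M^c(J\smallsetminus Z)$, and
\[
 \Hom(\Z\{n\},M^c(J))=\CH_n(J).
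\]
For smooth $U$ we have $H^{2n,n}(U)=\CH^n(U)$. The motivic cohomology of $U$ vanishes in negative weights, and in weight $0$ it consists of the locally constant functions in degree $0$.

\subsection{Motivic \texorpdfstring{$G$}{G}-spectra}\label{app:spectra}
Hoyois \cite{Hoy} constructs the categories $\SH^G(X)$ and their six operations. We put $\SH^G=\SH^G(\pt)$ and omit $\Sigma^\infty$ from the notation. A virtual bundle $\lambda$ has an invertible Thom object $T^\lambda\in\SH^G(X)$, multiplicative in exact sequences. For $a\colon X\to\pt$ smooth, put $\Th_X(\lambda)=a_\#T^\lambda$. We use three consequences of the six operations.
\begin{enumerate}
\item (Purity.) If $Z\subseteq X$ is smooth, closed, and invariant, with normal bundle $\nu$, then $X/(X\smallsetminus Z)\simeq\Th_Z(\nu)$, compatibly with the maps from $Z$.
\item (Gysin maps.) A projective map $f\colon Y\to X$ induces a map $\Th_X(\lambda-\tau_X)\to\Th_Y(f^*\lambda-\tau_Y)$. These maps are functorial, are compatible with products, and satisfy the projection formula. For a closed embedding the map is the purity collapse.
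\item (Atiyah duality.) If $X$ is projective, $\Th_X(-\lambda)$ is dual to $\Th_X(\lambda-\tau_X)$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~1.1]{Bac}}]\label{thm:bachmann}
Consider the category whose objects are smooth $G$-varieties and whose morphisms are spans $X\leftarrow Z\to Y$ with $Z\to X$ finite \'etale. Take the $\Aff^1$-invariant Nisnevich sheaves of spaces on it, and invert the sphere $T$ with trivial action. The resulting symmetric monoidal $\infty$-category is equivalent to $\SH^G$, compatibly with the functors from smooth $G$-varieties.\qed
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{GH}}]\label{thm:GH}
For a based motivic $G$-space $Y$ over a variety $S$ with trivial action, there is a natural equivalence in $\SH(S)$,
\[
 \bigoplus_{(H)}(\Sigma^\infty Y^H)_{\mathbf hWH}\simeq(\Sigma^\infty Y)^G.
\]
Here $(-)_{\mathbf hW}=(\mathbf EW_+\wedge-)/W$, where $\mathbf EW$ is the colimit of the free loci in multiples of the regular representation of $W$.\qed
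\end{theorem}

We also use Voevodsky's theorem \cite{V2} that $s_0\one\simeq\MZ$ over $\C$. By smooth base change it holds over any smooth variety.

\subsection{Realization and ordinary cohomology}\label{app:realization}
Taking complex points gives a symmetric monoidal, colimit-preserving functor $\Real$ from $\SH^G$ to genuine $G$-spectra \cite[Appendix~A]{HVO2}. It takes the orbits $(-)_{\mathbf hW}$ to ordinary homotopy orbits. Nonequivariantly, $\Real\MZ\simeq\mathrm H\Z$. We realize a motive through its underlying spectrum, so that $M(J)$ and $M^c(J)$ give singular and Borel--Moore homology. For $a\geq0$, realization is an isomorphism $H^{*,a}(\C;\Z/\ell)\to H^*(\pt;\Z/\ell)$. See \cite{Lev} for these comparisons.

The ordinary cohomology of \cite{CW} is graded on representations of the equivariant fundamental groupoid. It extends the $RO(G)$-graded theory represented by $\HA$, has multiplicative Thom isomorphisms for all bundles, and satisfies Poincar\'e duality. The grading defined by a complex virtual bundle depends only on its rank, because equivariant complex-linear isomorphisms between fibers are unique up to homotopy. A class in $H_G^0(X)$ is determined by its restrictions to orbits.

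\end{document}
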